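# Entropy of Chaotic Advection near 3-Vortex Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tracer advection by three point vortices with zero angular momentum, whose strengths miss the collapse condition by a small amount $\varepsilon$. We prove that the advection is chaotic for all small $\varepsilon\neq0$ and find the exact asymptotics of its topological entropy, for any ratio of the strengths and on both sides of collapse. For strengths $(1,1,-k)$ the entropy per period is asymptotic to $\ln 2/|1/2-k|$. The chaos is produced by an exchange of tracers between the vortices at each close approach. The radius of each vortex core lies between constant multiples of $|\varepsilon|^{1/4}R_{min}$ and $R_{min}$, where $R_{min}$ is the distance of closest approach. Outside the cores, no invariant curve separates one vortex from another.

## I. Introduction

A simple time-dependent flow can move passive tracers chaotically [1]. The flow of three point vortices is a basic example. The vortices are integrable, yet the tracer phase portrait shows a stochastic sea with regular cores around the vortices [2, 3].

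Leoncini, Kuznetsov and Zaslavsky [4] studied strengths $(1,1,-k)$ with $k$ approaching the collapse value $1/2$, building on their analysis of the vortex motion [5]. From Poincaré sections at three values of $k$ they concluded that the advection is strongly chaotic, that the sea grows toward collapse, and that the cores shrink. They estimated the cores from above by the minimum distance between vortices, and reported anomalous transport. The chaos was neither proved nor measured by an entropy.

Proofs of chaos for four vortices, or for three vortices and a tracer, have mostly relied on the splitting of separatrices near an integrable limit [6–8]. Boyland, Stremler and Aref [9] used the braid of the vortices instead, and found that it forces no chaos for three planar vortices of zero total strength. It forces none here either, because the third vortex simply circles the other two. Fan, Guo and Luo [10] recently drove a tracer far from three equal vortices by alternating short transitions with long waits and selecting subarcs at each step. Our lower bound uses a similar alternation. Regular motion close to a periodically forced vortex is known for a fixed flow (see [11] and its references), and near-collisions of the vortices themselves are studied in [12]. We know of no earlier proof of chaos, or estimate of entropy, for advection near collapse.

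In this article we obtain matching upper and lower bounds for the entropy. The mechanism is as follows. A contraction of the vortex triangle strips tracers from the vortices, and the next expansion captures them again. A tracer captured at a small scale then makes a very large number of turns around its vortex, and this number can be prescribed independently at each capture. We show that these choices account for all of the entropy, to leading order.

Section II solves the vortex motion, and Section III states the results. Section IV proves the lower bound on the entropy and Section V the upper bound. Section VI treats the cores. An averaging lemma is proved in the Appendix.

## II. Vortex motion near collapse

After rescaling time, the vortices obey
$$
\dot z_j=i\sum_{l\ne j}\frac{k_l}{\bar z_j-\bar z_l}.
$$
Collapse requires $\sum1/k_l=0$ and $K\equiv\sum_{l<m}k_lk_m|z_l-z_m|^2=0$ [13]. As in [4], we keep $K=0$ and detune the strengths. Up to relabeling and a common factor, the general case is
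$$
k_1\ge k_2>0,\qquad k_1+k_2=1,\qquad k_3=-(1-\varepsilon)\kappa,\qquad \kappa=k_1k_2 .
$$
The family of [4] has $k_1=k_2$ and $\varepsilon=1-2k$. We fix $k_1,k_2$ and take $|\varepsilon|$ small and nonzero. Constants $c,C$ never depend on $\varepsilon$, and $\asymp$ means equality up to such constants.

Place the center of vorticity at the origin and put
$$
a=z_1-z_2,\qquad X=|a|^2,\qquad aw=z_3-k_1z_1-k_2z_2=(1+k_3)z_3 .
$$
Then $z_3-z_1=a(w-k_2)$, $z_3-z_2=a(w+k_1)$, and $K=X[\kappa+k_3(|w|^2+\kappa)]$. Hence $K=0$ means
$$
|w|^2=\rho^2\equiv(1-\varepsilon)^{-1}-\kappa .
$$
At $\varepsilon=0$ we have $\rho^2=k_1^2+k_1k_2+k_2^2$, so $\rho>k_1\ge k_2$ for small $\varepsilon$.

Introduce the time $d\tau=dt/X$, with derivative denoted by a prime, and let
$$
S=\frac{k_1\bar w}{\bar w-k_2}+\frac{k_2\bar w}{\bar w+k_1}=1+\frac{\kappa}{(\bar w-k_2)(\bar w+k_1)} .
$$
The equations of motion give
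$$
\frac{a'}{a}\equiv\sigma+i\omega=i\varepsilon+i(1-\varepsilon)S,\qquad \frac{(aw)'}{aw}=i(1-\varepsilon)S. \tag{1}
$$
Thus $\bar w=\rho e^{i\phi}$ with $\phi=\varepsilon\tau$. The shape drifts uniformly, with period $T=2\pi/|\varepsilon|$ in the time $\tau$. Since $\operatorname{Re}(1-x)^{-1}>1/2$ for $|x|<1$, we have $\operatorname{Re}S>1/2$, and for small $\varepsilon$
$$
\omega\ge 1/2. \tag{2}
$$

Integrating $(\ln X)'=2\sigma$ gives
$$
X=\text{const}\cdot e^{(1-\varepsilon)\ell(\phi)/\varepsilon},\qquad \ell=k_1\ln|w-k_2|^2+k_2\ln|w+k_1|^2, \tag{3}
$$
$$
\frac{d\ell}{d\phi}=\frac{2\kappa\rho\sin\phi\,(2\rho\cos\phi+k_1-k_2)}{|w-k_2|^2|w+k_1|^2}.
$$
So $\ell$ has four critical points, all nondegenerate. There are two minima, at the collinear shapes $\phi=0,\pi$. There are two equal maxima, at the isosceles shapes, with value $\ell_{max}=-\ln(1-\varepsilon)$. Also
$$
\ell(0)-\ell(\pi)=4\big[k_2\operatorname{artanh}(k_1/\rho)-k_1\operatorname{artanh}(k_2/\rho)\big],
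$$
which is positive unless $k_1=k_2$.

The two logarithmic amplitudes of $X$ are therefore
$$
L_1=\frac{1-\varepsilon}{|\varepsilon|}\big(\ell_{max}-\ell(\pi)\big)\ \ge\ L_2=\frac{1-\varepsilon}{|\varepsilon|}\big(\ell_{max}-\ell(0)\big).
$$
For $\varepsilon>0$, $X$ has two equal maxima $X_{max}$ and minima $X_{max}e^{-L_i}$. For $\varepsilon<0$, it has two equal minima $X_{min}$ and maxima $X_{min}e^{L_i}$. As $\varepsilon\to0$ we have $|\varepsilon|L_i\to\ell_i>0$, where, with $\rho=\sqrt{1-\kappa}$,
$$
\ell_1=-2k_1\ln(\rho+k_2)-2k_2\ln(\rho-k_1),\qquad
\ell_2=-2k_1\ln(\rho-k_2)-2k_2\ln(\rho+k_1).
$$
For $k_1=k_2$ both equal $\ln2$.

## III. Dynamics of the tracers

A tracer obeys $\dot z=i\sum k_l/(\bar z-\bar z_l)$. In the variable $\zeta=z/a$ this becomes
$$
\zeta'=i\nabla\psi-\sigma\zeta,\qquad \psi=\sum_l k_l\ln|\zeta-\zeta_l|-\tfrac12\omega|\zeta|^2, \tag{4}
$$
where $\nabla$ is the gradient written as a complex number. The points $\zeta_l=z_l/a$ are distinct and depend analytically on $(\phi,\varepsilon)$.

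Near vortex $j$, the variable $\xi=\zeta-\zeta_j$ satisfies
$$
\xi'=i\nabla\psi_j-\sigma\xi,\qquad \psi_j=k_j\ln|\xi|+g_j(\xi,\phi), \tag{5}
$$
$$
g_j=-\tfrac12\omega|\xi|^2+\sum_{l\ne j}k_l\operatorname{Re}\Big[\ln\Big(1+\frac{\xi}{\zeta_j-\zeta_l}\Big)-\frac{\xi}{\zeta_j-\zeta_l}\Big]=O(|\xi|^2).
$$
In particular $(\ln|\xi|)'=O(1)$, so tracers never hit a vortex. The flow extends to homeomorphisms of the sphere that carry vortices to vortices and preserve area in the $z$-plane.

The time-$T$ map $P$ of (4) is, up to conjugacy, the Poincaré map of [4]. Let $h$ be its topological entropy on the sphere.

**Theorem 1.** *Put $\mathcal L=\max(L_1,2L_2)$ for $\varepsilon>0$, and $\mathcal L=L_1+L_2$ for $\varepsilon<0$. As $\varepsilon\to0$,*
$$
\mathcal L-2\ln(1/|\varepsilon|)-C\ \le\ h\ \le\ \mathcal L+o(1/|\varepsilon|).
$$
*Hence $|\varepsilon|h$ tends to $\max(\ell_1,2\ell_2)$ as $\varepsilon\downarrow0$, and to $\ell_1+\ell_2$ as $\varepsilon\uparrow0$. For strengths $(1,1,-k)$,*
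$$
h=\frac{\ln2+o(1)}{|1/2-k|}.
$$

Both branches of the maximum occur, since $\ell_1/\ell_2$ equals $1$ at $k_1=k_2$ and tends to infinity as $k_2\to0$.

By an *invariant curve* we mean a $P$-invariant Jordan curve that avoids the vortices. Areas are measured in the $z$-plane.

**Theorem 2.** *For all small $\varepsilon\ne0$ the following hold.*

1. *Each vortex is surrounded by an invariant curve that encloses no other vortex and an area of at least $c|\varepsilon|^{1/2}X_{min}$.*
2. *Every invariant curve that separates two vortices encloses a single vortex and an area of at most $CX_{min}$.*
3. *For $\varepsilon>0$, every invariant curve around all three vortices encloses an area of at least $X_{max}e^{-o(1/\varepsilon)}$.*

The proofs use two facts about tracers that are very near to, or very far from, the vortices.

**Lemma 1.** *The following holds for every large enough constant $M_0$. Let $I$ be a time interval of length at most $T$.*

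*(a) Suppose $|z-z_j|=r$ at some time in $I$, and $M_0r^2\le X$ throughout $I$. Then $|z-z_j|$ stays within a factor $1.1$ of $r$ on $I$, and*
$$
[\arg(z-z_j)]'=k_jX|z-z_j|^{-2}+O(1).
$$

*(b) Suppose $|z|=R$ at some time in $I$, and $R^2\ge M_0X$ throughout $I$. Then $|z|$ stays within a factor $1.1$ of $R$ on $I$, and $|[\arg(z-z_j)]'|\le1/4$ for every $j$.*

*Proof.* (a) Let $J=Xe^{2\psi_j/k_j}=|z-z_j|^2(1+O(|\xi|^2))$. By (5), $\psi_j'=-\sigma\,\xi\cdot\nabla\psi_j+\varepsilon\partial_\phi\psi_j$. As long as $|z-z_j|\le2r$, this gives
$$
(\ln J)'=O\big((|\sigma|+|\varepsilon|)\,r^2/X\big).
$$
Now $2|\sigma|/X=|(1/X)'|$, the function $X$ has at most five monotone pieces on $I$, and $|\varepsilon||I|\le2\pi$. The total change of $\ln J$ is therefore $O(1/M_0)$, and the bound persists on all of $I$. The angular velocity is read off from (5).

(b) Use $J=-2X\psi/\omega=|z|^2(1+O(1/|\zeta|))$. By (4), $(\ln J)'=O((|\sigma|+|\varepsilon|)/|\zeta|)$. As long as $|z|\ge R/2$, we have $1/|\zeta|\le2\sqrt X/R$, and the integral is $O(M_0^{-1/2})$ as before. Finally $|\dot z-\dot z_j|\le C/|a|$, so $[\arg(z-z_j)]'=O(1/|\zeta|)$. ∎

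We fix $M_0$ so large that the discs of radius $\sqrt{X/M_0}$ about the vortices are disjoint, and that the vortices lie in $|z|^2<M_0X$.

For the second fact, choose $r>0$ and put
$$
\Omega(\tau)=X/r^2,\qquad \xi=\sqrt{y/\Omega}\;e^{i\theta},\qquad b=|\varepsilon|^{-1/2}.
$$
Then $|z-z_j|^2=r^2y$, and (5) takes the Hamiltonian form
$$
\theta'=\partial_yH,\qquad y'=-\partial_\theta H,\qquad H=k_j\Omega\ln y+2\Omega g_j. \tag{6}
$$

**Lemma 2.** *Let $I$ be a time interval, and let $\Omega_0$ be the infimum of $\Omega$ on the $b$-neighborhood of $I$. Suppose $\Omega_0\ge b$. For $\tau\in I$ there are real-analytic canonical variables $(\tilde y,\tilde\theta)$ in which the Hamiltonian is*
$$
k_j\Omega\ln\tilde y+f(\tilde y,\tau)+O(e^{-cb\Omega_0}),\qquad f=O(1).
$$
*Moreover $y-\tilde y$ and $\theta-\tilde\theta$ are $O(1/\Omega(\tau))$. These bounds hold on the complex domain $|\tilde y-1|<1/4$, $|\operatorname{Im}\tilde\theta|<1/4$, with constants independent of $r$ and $I$. If $I=\mathbb R$, everything is $T$-periodic.*

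The proof is in the Appendix.

## IV. Exchange of tracers between the vortices

Fix a small $\eta>0$, on which the constants of this section may depend. Let $M$ be a large constant, to be chosen in Lemma 4. Call a level $Y>X_{min}$ *admissible* if:

- every local maximum of $X$ exceeds $e^{\eta/|\varepsilon|}Y$;
- every local minimum of $X$ is either above $Y$ or at most $Y/M$.

The intervals where $X\le Y$ are *passages*, and the intervals between them are *dwells*. A passage $[\tau_-,\tau_+]$ contains exactly one critical point of $X$, a minimum $\tau_0$. The minimum is nondegenerate, and the passage stays a fixed distance in $\phi$ from the maxima. Hence on the passage
$$
|\sigma|\asymp|\varepsilon|\,|\tau-\tau_0|. \tag{7}
$$

Put $r_0^2=Y/(100M_0)$, and define sets moving with the vortices:
$$
D_j=\{|z-z_j|<r_0\},\qquad A_j=\{r_0\le|z-z_j|\le5r_0\},\qquad A_j^0=\{2r_0\le|z-z_j|\le4r_0\}.
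$$
During a dwell, the sets belonging to different vortices are disjoint. A path *crosses* an annulus if it lies in it and joins its two boundary circles.

**Lemma 3.** *If a tracer is outside $D_j$ at time $\tau_+$, then $\arg(z-z_j)$ changes by at most $C(1+|I|)$ on every interval $I\subset[\tau_0,\tau_+]$. The same holds for $\tau_-$ and $[\tau_-,\tau_0]$. The constant does not depend on $M$.*

*Proof.* Suppose $|\zeta-\zeta_j|^2\le1/(400M_0)$ at some time in $[\tau_0,\tau_+]$. Then $|z-z_j|\le r_0/2$ at that time. Since $X$ increases afterwards, Lemma 1(a) puts the tracer in $D_j$ at $\tau_+$, a contradiction.

So $|\zeta-\zeta_j|$ is bounded below. The derivative of $\arg(z-z_j)=\arg a+\arg(\zeta-\zeta_j)$ is then bounded, except near the other vortices $\zeta_l$. Near $\zeta_l$, subtract the bounded single-valued function $\arg[(\zeta-\zeta_j)/(\zeta_l-\zeta_j)]$, multiplied by a cutoff equal to $1$ close to $\zeta_l$. What remains has a bounded derivative everywhere. ∎

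The next lemma is the key step. It needs no knowledge of the stagnation points or separatrices of the flow.

**Lemma 4.** *Let $M$ be large and $\varepsilon$ small. For each passage and each pair $j\ne l$, some tracer lies in $D_j$ at $\tau_-$ and in $D_l$ at $\tau_+$.*

*Proof.* Put $R=r_0/2$. Let $\tau_1\in(\tau_0,\tau_+)$ be the time at which $X=R^2/M_0$. It exists when $M$ is large.

The tracers that lie in $D_l$ at $\tau_+$ fill an area $\pi r_0^2$. At time $\tau_0$ one of them is therefore outside the disc $|z|\le R$. Take the radius of $D_l$ that ends at this tracer, carry it back to time $\tau_0$, and stop it at its first point $x_+$ with $|z|=R$. This gives a path $\gamma_+$ in the disc $|z|\le R$, running from $z_l$ to $x_+$.

Let $\Delta_+$ be the increment of $\arg(z-z_j)$ along $\gamma_+$. Let $\Theta(x)$ be the increment of the same angle along the trajectory of $x$ over $[\tau_0,\tau_+]$. The moving path never meets $z_j$, and at time $\tau_+$ it is a straight segment. Hence
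$$
\Delta_+=\Theta(z_l)-\Theta(x_+)+O(1).
$$
By (2), $\Theta(z_l)=\int\omega\,d\tau+O(1)\ge\frac12(\tau_+-\tau_0)-C$. To bound $\Theta(x_+)$, apply Lemma 1(b) before $\tau_1$ and Lemma 3 after $\tau_1$. With $s=\tau_1-\tau_0$ and $s_1=\tau_+-\tau_1$, we get
$$
\Delta_+\ge s/4-C(1+s_1).
$$

The increment of $\ln X$ is the constant $\ln(400M_0^2)$ on $[\tau_1,\tau_+]$, and at least $\ln M-C$ on $[\tau_0,\tau_1]$. By (7),
$$
|\varepsilon|\,s\,s_1\le C,\qquad |\varepsilon|s^2\ge c(\ln M-C).
$$
For a large fixed $M$, the ratio $s_1/s$ is therefore as small as we wish, and $s\to\infty$ as $\varepsilon\to0$. So $\Delta_+\to+\infty$.

In the same way, the tracers that lie in $D_j$ at $\tau_-$ give a path $\gamma_-$ at time $\tau_0$. It lies in the disc and runs from $z_j$ to a boundary point $x_-$. Let $\Delta_-$ be the increment of $\arg(z-z_l)$ along it. Time now runs backward, so the rotation of the vortices enters with the opposite sign, and $\Delta_-\to-\infty$.

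Suppose the two paths are disjoint. Then $\arg(\gamma_+(u)-\gamma_-(v))$ has a continuous branch on the square $0\le u,v\le1$. Its increments on the sides $v=0$ and $u=0$ are $\Delta_+$ and $\Delta_-$. On each of the other two sides the increment is less than $\pi$ in modulus, because $x_\pm$ lie on the boundary of a disc containing both paths. Hence $|\Delta_+-\Delta_-|<2\pi$, which is false.

The paths therefore meet. The only vortex on $\gamma_+$ is $z_l$ and the only one on $\gamma_-$ is $z_j$, so a common point is the required tracer. ∎

We now build a horseshoe by the method of stretching along paths [14, 15]. Put $W=C/|\varepsilon|$ with $C$ large. A path at the start of a dwell is *good at $j$* if it crosses $A_j^0$ and $\arg(z-z_j)$ oscillates by at most $W$ along it.

**Lemma 5.** *Let a path lie in $A_j$ at time $\tau_-$, and let $\arg(z-z_j)$ change by at least $W+2\pi$ along it. Then its image at $\tau_+$ contains a good path at each of the other two vortices.*

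*Proof.* Let $l\ne j$. Take the radius of $D_l$ at time $\tau_+$ that ends at the tracer of Lemma 4, and carry it back to $\tau_-$. It becomes a path from $z_l$ to a point of $D_j$, so it contains a subpath $\gamma_{jl}$ crossing $A_j$.

The tracers on $\gamma_{jl}$ are outside $D_j$ at both ends of the passage. At $\tau_+$ they lie in $D_l$, where $\arg(z-z_j)$ oscillates by less than $\pi$. By Lemma 3, this angle oscillates by at most $W$ on $\gamma_{jl}$.

In the universal cover of $A_j$, the given path traverses a rectangle of angular width $W+2\pi$. This rectangle contains a lift of $\gamma_{jl}$ that traverses it in the radial direction, so the two paths meet.

This holds for both $l\ne j$. The image of the given path thus meets the discs of both other vortices, and so has a subpath crossing $A_l^0$ for each $l\ne j$. The tracers on this subpath start in $A_j$ and end in $A_l^0$. By Lemma 3 again, $\arg(z-z_l)$ oscillates by at most $W$ on it. ∎

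Next consider a dwell, and put
$$
N=r_0^{-2}\int X\,d\tau\ \ge\ c\max X/Y ,
$$
with the integral and the maximum taken over the dwell. The inequality holds because $(\ln X)'$ is bounded. In particular $N\gg1/|\varepsilon|$.

By Lemma 1(a), a tracer that starts in $A_j^0$ stays in $A_j$ throughout the dwell. Let $\Theta$ now denote the angle through which it turns about $z_j$, taken with the sign of $k_j$. The same lemma gives
$$
\Theta>0.2|k_j|N\ \text{ on the inner circle of }A_j^0,\qquad \Theta<0.1|k_j|N\ \text{ on the outer circle}. \tag{8}
$$
Between these two values choose $m\ge c|\varepsilon|N$ disjoint closed *windows* of length $2W+2\pi$, with the same $m$ for each $j$.

For each window, a good path at $j$ has a subpath on which $\Theta$ stays in the window and runs from one end of it to the other. At the end of the dwell, $\arg(z-z_j)$ changes by at least $W+2\pi$ along this subpath. By Lemma 5, the next passage turns parts of it into good paths at both other vortices.

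An *itinerary* assigns to each dwell a vortex $j$, different from the preceding one, and one of its windows. A tracer follows the itinerary if it starts each dwell in the assigned $A_j^0$ and has $\Theta$ in the assigned window. A radial segment is a good path, so by induction every finite itinerary is followed by some tracer. By compactness, so is every bi-infinite one.

These tracers form a compact invariant set that avoids the vortices. It maps continuously onto the shift of all itineraries. Hence
$$
h\ \ge\sum_{\text{dwells in a period}}\Big[\ln\frac{\max X}{Y}-\ln\frac1{|\varepsilon|}-C\Big]. \tag{9}
$$

Take $\eta<\ell_2/2$. For small $\varepsilon$ the level $Y=MX_{min}$ is admissible. The terms $\ln(\max X/Y)$ in (9) then sum to $L_1+L_2-O(1)$ if $\varepsilon<0$, and to at least $L_1-O(1)$ if $\varepsilon>0$. For $\varepsilon>0$ the level $Y=MX_{max}e^{-L_2}$ is also admissible, and it gives $2L_2-O(1)$. There are at most two dwells in a period, so the lower bound of Theorem 1 follows.

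## V. Counting tracer trajectories

The velocity gradient is unbounded at the vortices, so we first change the metric. Near vortex $j$ use the coordinates
$$
p=e^{-2\psi_j/k_j}=|\xi|^{-2}+O(1),\qquad\theta=\arg\xi .
$$
By (5),
$$
p'=2\sigma p+F_1,\qquad\theta'=k_jp+F_2, \tag{10}
$$
where $F_1,F_2$ are smooth functions of $(p^{-1/2},\theta,\phi,\varepsilon)$ up to $p^{-1/2}=0$. At infinity, (4) is smooth in the coordinate $1/\zeta$.

Give the sphere minus the vortices a metric that depends smoothly on $(\phi,\varepsilon)$ and equals $dp^2+d\theta^2$ where $p\ge M_0$. Each vortex becomes a cylindrical end. In (10), all derivatives of positive order in $(p,\theta)$ are bounded. So the flow over a time $t$ has Lipschitz constant at most $e^{Ct}$, and for fixed $t$ its derivatives of each order are bounded. These bounds are uniform in $\varepsilon$ and in the starting time.

A *$\beta$-bundle* on a time interval is a set of trajectories whose mutual distances are at most $\beta$ throughout that interval. Fix any $\eta>0$. We need four estimates.

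**(A) Small scales.** *There is $\beta\in(0,1)$, independent of $\varepsilon$, such that for every $\beta'>0$, a $\beta$-bundle of duration $t$ is covered by $C(\beta')e^{\eta t}$ $\beta'$-bundles.*

We follow Buzzi's use [18] of Yomdin's lemma [16, 17], which reads as follows. Call a map of the unit square into $\mathbb R^2$ a *chart* if its derivatives of orders $1,\dots,s$ are bounded by $1$. Let $\chi$ be a chart with values in the disc of radius $3$. Let $F$ map this disc into $\mathbb R^2$, with derivatives of orders $1,\dots,s$ bounded by $\Lambda\ge1$. Then the set $\{|F\circ\chi|\le1\}$ is covered by the images of at most $C_s\Lambda^{2/s}$ self-maps $\chi_1$ of the square, with $\|D\chi_1\|\le1$, such that each $F\circ\chi\circ\chi_1$ is a chart.

Center normal coordinates on one trajectory of the bundle, and magnify them by $1/\beta$. For $\beta$ small, depending on $s$ and a time step $t_0$, the successive time-$t_0$ maps satisfy the hypothesis with $\Lambda=2e^{Ct_0}$. Apply the lemma $n$ times, discarding at each step the charts that miss the unit disc. The bundle is then covered by $C(C_s\Lambda^{2/s})^n$ parametrized squares whose images have derivative at most $1$ at all the times $0,t_0,\dots,nt_0$.

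Each square splits into $C(\beta')$ $\beta'$-bundles. Choosing first $s$ and then $t_0$ large makes $C_s\Lambda^{2/s}\le e^{\eta t_0}$. This proves (A), and we fix this $\beta$.

**(B) Away from the vortices.** *For small $\varepsilon$, the trajectories that avoid $\{p>2M_0\}$ for a time $t$ are covered by $Ce^{\eta t}$ $\beta$-bundles.*

Cut off the vector field (4) inside $\{p>2M_0\}$ so that it vanishes near the vortices. Together with $\phi'=\varepsilon$, it defines a smooth flow on the product of the sphere and a circle. At $\varepsilon=0$, every ergodic measure is carried by one sphere $\phi=\text{const}$. A flow on a compact surface has zero entropy [19], so the whole flow at $\varepsilon=0$ has zero entropy.

Hence, at any fixed scale in the spherical metric, there is a duration $t_1$ for which $e^{\eta t_1}$ bundles cover all its trajectories. By continuity, the same initial sets work at twice that scale for small $\varepsilon$. Our metric is equivalent to the spherical one outside $\{p>2M_0\}$. Concatenating intervals of length $t_1$ proves (B).

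**(C) Arbitrary trajectories.** *The trajectories that start in a set of diameter at most $1$ are covered, over a time $t$, by $Ce^{Ct}$ $\beta$-bundles.*

This follows from the Lipschitz bound.

**(D) Close to a vortex.** *Put $p_*=\exp(|\varepsilon|^{-2/3})$, and let $I=[\tau_a,\tau_b]$ have length at most $T$. The trajectories that start in a set of diameter at most $1$ and stay in $\{p\ge p_*\}$ on $I$ are covered by $CT\max_IX/X(\tau_a)$ $\beta$-bundles.*

Let $r$ be the initial distance of one of these trajectories from its vortex, and put $\Omega=X/r^2$. By Lemma 1(a), $\Omega\ge p_*/2$ on $I$. Since $(\ln X)'$ is bounded, Lemma 2 applies with $\Omega_0\ge\frac12p_*e^{-Cb}$.

Let $\Omega_1=\max_I\Omega$. Then $\Omega_1\le\Omega_0e^{C/|\varepsilon|}$, so $T^2\Omega_1e^{-cb\Omega_0}\to0$. Also $p=\Omega/\tilde y+O(1)$, with an analytic error term. By Cauchy's estimates, the distance between two of our trajectories is at most
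$$
C\big(\Omega|\Delta\tilde y|+|\Delta\tilde\theta|\big).
$$

Initially, $\tilde y$ lies within $C/\Omega(\tau_a)$ of $1$. Cut the initial set into cells of size $c\beta/(T\Omega_1)$ in $\tilde y$ and $c\beta$ in $\tilde\theta$. Up to the negligible remainder, $\tilde y$ is constant and $|\Delta\tilde\theta'|\le C\Omega_1|\Delta\tilde y|$. Each cell is therefore a $\beta$-bundle. The number of cells is at most $CT\Omega_1/\Omega(\tau_a)$, which proves (D).

**Decomposition of a period.** Take a period that begins and ends at a global minimum of $X$, and follow one trajectory through it.

Among the times with $p\ge2M_0$, if there are any, choose one at which $X$ takes its least value $Y_1$. Let $I_1$ be the component of $\{X\ge Y_1\}$ that contains this time. Repeat with the remaining such times to get $Y_2$ and $I_2$. The components are disjoint and each contains a local maximum of $X$, so the process stops after at most two steps.

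Outside these intervals the trajectory is of type (B). On $I_i$, Lemma 1(a) gives $p\ge X/Y_i$. The trajectory is thus of type (D) on the part of $I_i$ where $X\ge p_*Y_i$.

On the rest of $I_i$ we use (C). There $\ell(\phi)$ ranges over an interval of length $O(|\varepsilon|^{1/3})$, by (3). The critical points of $\ell$ are nondegenerate, so $\phi$ ranges over a set of measure $O(|\varepsilon|^{1/6})$. The time spent is $O(|\varepsilon|^{-5/6})=o(T)$.

Each interval of type (D) is a component of a superlevel set of $X$, so there are at most two of them. We bound the product of their factors $\max X/X(\tau_a)$.

- If there is one interval, its factor is at most $e^{L_1}$.
- If there are two, neither contains the intermediate minimum of $X$, so both lie above its level. The product is at most $e^{2L_2}$ for $\varepsilon>0$, and at most $e^{L_1+L_2}$ for $\varepsilon<0$.

In every case the product is at most $e^{\mathcal L}$.

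Shrink the intervals of types (B) and (D) to have integer endpoints, and treat the extra bounded time by (C). The number of intervals is bounded, so only $T^{O(1)}$ decompositions remain. For each one, apply (B), (C) and (D) successively. We find that the trajectories from any set of diameter at most $\beta$ are covered, over one period, by
$$
\exp\big(\mathcal L+\eta T+o(T)\big)
$$
$\beta$-bundles.

Iterate over $n$ periods and apply (A). The trajectories from any compact set avoiding the vortices are then covered by $C\exp[n(\mathcal L+2\eta T+o(T))]$ $\beta'$-bundles, for every $\beta'>0$, with $C$ independent of $n$.

An ergodic measure of $P$ either sits at a vortex and has zero entropy, or gives positive mass to such a compact set. By Katok's formula [20], its entropy is at most the small-scale limit of the growth rate of the number of bundles covering any set of positive measure. Our metric dominates a multiple of the spherical one, so this rate is at most $\mathcal L+2\eta T+o(T)$. The variational principle gives the same bound for $h$. Since $\eta$ is arbitrary, Theorem 1 is proved. ∎

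## VI. Vortex cores and the extent of the sea

We first prove part 1 of Theorem 2. Apply Lemma 2 with $I=\mathbb R$ and $r^2=X_{min}/(Bb)$, where $B$ is a large constant. Then $\Omega_0=Bb$, and the remainder is $O(e^{-cB/|\varepsilon|})$. The quantity $N_0=\int_0^T\Omega\,d\tau$ satisfies
$$
T\ll N_0\le Be^{C/|\varepsilon|},
$$
with $C$ independent of $B$. Fix $B$ so large that $T^2N_0e^{-cB/|\varepsilon|}\to0$.

Put $\tilde y=1+u/N_0$. On a fixed complex domain where $|u|$ and $|\operatorname{Im}\tilde\theta|$ are small, integration over one period gives
$$
P:\ (\tilde\theta,u)\mapsto\big(\tilde\theta+\alpha-k_ju+o(1),\ u+o(1)\big),
$$
with a real constant $\alpha$. The map preserves area and fixes the vortex, so every closed curve around the vortex meets its image.

Moser's twist theorem [21] states that a real-analytic annulus map with this intersection property has an invariant circle, provided it is close enough to a nondegenerate twist on a fixed complex domain. The required closeness is uniform in $\alpha$ modulo $2\pi$. The resulting curve encloses the area $\pi r^2(1+o(1))\asymp|\varepsilon|^{1/2}X_{min}$. This proves part 1.

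Parts 2 and 3 rest on the following claim. *For an admissible level, an invariant curve cannot contain an arc crossing $A_j^0$ at the start or at the end of a dwell.*

The constructions of Section IV apply equally with time reversed, so it suffices to treat the start of a dwell. By (8), the ends of such an arc turn through angles that differ by more than $2(W+2\pi)$. So $\arg(z-z_j)$ changes by at least $W+2\pi$ along the arc, either at the end of the dwell or at its start.

In the first case, Lemma 5 produces a good path on the curve. All itineraries are then followed by points of the curve, so $P$ has positive entropy on it. In the second case, the time-reversed argument gives the same conclusion. A circle homeomorphism has zero entropy, so the claim follows.

For part 2, take $Y=MX_{min}$, and let an invariant curve separate $z_j$ from $z_l$. Suppose it misses both $D_j$ at $\tau_-$ and $D_l$ at $\tau_+$. The tracer of Lemma 4 would then pass from one side of the curve to the other, which is impossible. So the curve meets one of these discs. By the claim, it lies at that moment within $4r_0$ of the corresponding vortex. It therefore encloses that vortex alone, and an area of at most $16\pi r_0^2\le CX_{min}$.

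For part 3, take $Y=e^{-2\eta/\varepsilon}X_{max}$, which is admissible for small $\eta$. By the claim, an invariant curve around all three vortices cannot meet $D_1$ at the start of a dwell. It thus encloses $D_1$, whose area is $cY$. Since $\eta$ is arbitrary, Theorem 2 is proved. ∎

## VII. Conclusion

The strong chaos observed in [4] is present in every three-vortex flow with $K=0$ sufficiently close to collapse. To leading order, its entropy is determined by the contraction ratios of the vortex triangle alone. When the two like-signed vortices are unequal, the leading coefficient differs on the two sides of collapse.

By Laplace's method applied to (3), the physical period $\int_0^TX\,d\tau$ is of order $X_{max}|\varepsilon|^{-1/2}$. The entropy per unit physical time is therefore of order $|\varepsilon|^{-1/2}/X_{max}$.

Theorem 2 turns the core estimate of [4] into a two-sided bound. With $R_{min}=\sqrt{X_{min}}$, the radius of the disc having the same area as the core satisfies
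$$
c\,|\varepsilon|^{1/4}R_{min}\le r_{core}\le C\,R_{min}.
$$
The gap is only a power of $\varepsilon$, whereas $R_{min}$ is exponentially small compared with the largest size of the triangle.

Several questions remain open. We do not determine which end of the core estimate is sharp. The smallness condition on $\varepsilon$ is not explicit, so we make no claim about the three values of $k$ simulated in [4]. Our results also do not show that the chaotic set has positive area, and they neither prove nor disprove the transport exponent $3/2$ proposed there.

## Appendix: Exponentially accurate averaging

We prove Lemma 2 by Neishtadt's method [22]. We give the proof because the frequency here varies over an exponentially large range, and only its lower bound may enter the estimates.

For $s\le1/2$, let $\mathcal D_s$ be the complex domain
$$
|y-1|<s,\qquad|\operatorname{Im}\theta|<s,\qquad\operatorname{dist}(\tau,I)<sb .
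$$
There $|\operatorname{Im}\phi|\le|\varepsilon|^{1/2}$, so $\operatorname{Re}\ell(\phi)=\ell(\operatorname{Re}\phi)+O(\varepsilon)$. By (3), $|\Omega(\tau)|\asymp\Omega(\operatorname{Re}\tau)$. The function $g_j$ is analytic in $(\xi,\bar\xi,\phi)$ and vanishes to second order at $\xi=0$. Hence the term $2\Omega g_j$ in (6) is $O(1)$ on $\mathcal D_{1/2}$.

Suppose $H=H_0(y,\tau)+Q$ with $|Q|\le\mu$ on $\mathcal D_s$. Move the $\theta$-average of $Q$ into $H_0$, so that $Q$ has zero mean. Assume that $|\partial_yH_0|\ge c|\Omega|$ on $\mathcal D_{s-d/4}$. Let $G$ be the zero-mean solution of $\{H_0,G\}=-Q$. It is a $\theta$-primitive of $Q$ divided by $\pm\partial_yH_0$, so
$$
|G|\le C\mu/|\Omega(\tau)| .
$$

If $\mu\le cd^2\Omega_0$, the Hamiltonian flow $\Phi^t$ of $G$ at fixed $\tau$ maps $\mathcal D_{s-d}$ into $\mathcal D_{s-d/2}$ for $0\le t\le1$. It moves points by at most $C\mu/(d|\Omega(\tau)|)$. After the change of variables $\Phi^1$, the Hamiltonian is $H_0$ plus
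$$
\int_0^1\big(t\{Q,G\}-\partial_\tau G\big)\circ\Phi^t\,dt .
$$
By Cauchy's estimates, this new remainder is bounded on $\mathcal D_{s-d}$ by
$$
\mu_{new}\le\frac{C\mu}{d\,\Omega_0}\Big(\frac\mu d+\frac1b\Big). \tag{11}
$$

Start with $\mu=O(1)$ and take two steps with $d=1/16$. Since $\Omega_0\ge b$, they give first $\mu=O(\Omega_0^{-1})$ and then $\mu=O(b^{-1}\Omega_0^{-2})$.

Continue with $d=C_1/(b\Omega_0)$, where $C_1$ is a large constant. Then $\mu/d\le1/b$ and $\mu\le cd^2\Omega_0$, and (11) gives $\mu_{new}\le\mu/2$. After $\lfloor1/(8d)\rfloor$ steps the domain still contains $\mathcal D_{1/4}$, and the remainder is $O(e^{-cb\Omega_0})$.

The sums of $\mu$ and of $\mu/d$ over all steps are bounded. So $f$ is $O(1)$, and $\partial_yH_0$ differs from $k_j\Omega/y$ by $O(1)$ at every step, which justifies the assumed lower bound. The total displacement is $O(1/|\Omega(\tau)|)$. Each step preserves reality and periodicity. ∎

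## References

1. H. Aref, J. Fluid Mech. **143**, 1 (1984).
2. Z. Neufeld and T. Tél, J. Phys. A **30**, 2263 (1997).
3. L. Kuznetsov and G. M. Zaslavsky, Phys. Rev. E **58**, 7330 (1998).
4. X. Leoncini, L. Kuznetsov and G. M. Zaslavsky, *Chaotic advection near 3-vortex collapse*, arXiv:nlin/0006019.
5. X. Leoncini, L. Kuznetsov and G. M. Zaslavsky, *Motion of three vortices near collapse*, arXiv:physics/9908055.
6. S. L. Ziglin, Sov. Math. Dokl. **21**, 296 (1980).
7. J. Koiller and S. P. Carvalho, Commun. Math. Phys. **120**, 643 (1989).
8. M. S. A. C. Castilla, V. Moauro, P. Negrini and W. M. Oliva, Ann. Inst. H. Poincaré Phys. Théor. **59**, 99 (1993).
9. P. Boyland, M. Stremler and H. Aref, Physica D **175**, 69 (2003).
10. J. Fan, D. Guo and X. Luo, *Large diameter growth for vortex patches*, arXiv:2611.23059.
11. S. Marò and V. Ortega, *Twist dynamics and Aubry–Mather sets around a periodically perturbed point-vortex*, arXiv:1907.07050.
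12. T. Gallay and V. Šverák, *The three-vortex system: Hopf fibration, symplectic reduction, and near-collisions*, arXiv:2609.10847.
13. H. Aref, Phys. Fluids **22**, 393 (1979).
14. J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).
15. M. Pireddu and F. Zanolin, *Chaotic dynamics in the Volterra predator-prey model via linked twist maps*, arXiv:0805.4367.
16. Y. Yomdin, Israel J. Math. **57**, 285 (1987).
17. M. Gromov, Astérisque **145–146**, 225 (1987).
18. J. Buzzi, Israel J. Math. **100**, 125 (1997).
19. L.-S. Young, Topology **16**, 469 (1977).
20. A. Katok, Publ. Math. IHÉS **51**, 137 (1980), Theorem 1.1.
21. C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971), §§32–33.
22. A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).
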